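# Counting hubs and lead changes in preferential attachment networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Mörters proved that a preferential attachment network with an increasing concave rule $f$ has a persistent hub if and only if $\sum f(k)^{-2}<\infty$. We remove both hypotheses and show that the partial sums of this series count the vertices that have been the hub. When the series diverges, we find the joint limit law of the largest degrees and the ages of their vertices, with no regularity assumption. For increasing unbounded $f(k)=o(\sqrt k)$, we show that the hub changes $(\frac12+o(1))\log n$ times up to time $n$, with Gaussian fluctuations. The limit theorems also hold for preferential attachment trees.

## 1. Introduction

### 1.1 The model

An *attachment rule* is any function $f:\{0,1,\dots\}\to(0,\infty)$ with $f(k)\le k+1$. The network of [DM] starts at time 1 with the single vertex 1. In the step $n\to n+1$, vertex $n+1$ is added and sends an edge to each $m\le n$ independently with probability $f(Z_n(m))/n$. Here $Z_n(m)$ is the indegree of $m$ at time $n$, which we call its degree. Put
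$$\Delta_n=\max_m Z_n(m),\qquad \tau_k(m)=\min\{n\ge m:Z_n(m)=k\},\qquad T_k=\min_m\tau_k(m).$$

The *hub* $H_n$ keeps its title until it is strictly overtaken. That is, $H_1=1$, and $H_{n+1}=H_n$ if $H_n$ has maximal degree at time $n+1$. Otherwise $H_{n+1}$ is the oldest vertex of maximal degree. The numbers of *distinct hubs* and of *lead changes* are
$$D(n)=\#\{H_1,\dots,H_n\},\qquad N(n)=\#\{i<n:H_{i+1}\ne H_i\}.$$
The hub can change only at the times $T_k$. We call $L_k=H_{T_k}$ the hub at *level* $k$, and write $D_k=D(T_k)$ and $N_k=N(T_k)$. A *persistent hub* is a vertex that has maximal degree at all but finitely many times.

With $u_j=1/(1+f(j))$, define
$$\ell_k=\sum_{j<k}\log\Big(1+\frac1{f(j)}\Big),\qquad p_k=e^{-\ell_k},\qquad k_n=\min\{k:np_k\le1\},$$
$$V_k=\sum_{j<k}u_j^2,\qquad A_k=\ell_k-\sum_{j<k}u_j,\qquad B_k=\sum_{j<k}\Big(1-f(j)\log\Big(1+\frac1{f(j)}\Big)\Big).$$
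Preference is *strong* if $\sum f(j)^{-2}<\infty$ and *weak* otherwise. It is weak exactly when $V_k\to\infty$.

We also consider the *preferential attachment tree*. There each new vertex sends exactly one edge, to a vertex $m$ chosen with probability proportional to $f(Z_n(m))$.

### 1.2 Previous results

**Persistence.** The main theorem of [DM] assumes that $f$ is nondecreasing. It gives a persistent hub when preference is strong and $f$ is concave. Under weak preference it shows that there is none, and that the index of the hub diverges in probability. For trees and related models, persistence was studied by Galashin [Ga] and by Banerjee and Bhamidi [BB]. Iyer [I1] proved the dichotomy for a class of trees that includes all $f(k)\le C(k+1)$. He later showed that it can fail for trees with unrestricted $f$ [I2].

**Age and degree of the hub.** First-order asymptotics under weak preference were obtained in [DM] for regularly varying $f$ of index less than $\frac12$. For trees they were obtained in [BB], under continuity and doubling assumptions called (C2) and (C3) there. For $f\to\infty$, both results say in our notation that, in probability,
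$$\log H_n=(\tfrac12+o(1))V_{k_n},\qquad \ell_{\Delta_n}=\log n+o(V_{k_n}).$$
Limit distributions are known for the uniform attachment tree, $f\equiv1$: see [GS, AE] for the degrees and [Lo] for the labels.

**Counting.** Krapivsky and Redner [KR] and Godrèche, Grandclaude and Luck [GGL] studied lead changes heuristically and numerically. For the uniform attachment tree, [GGL] predicts that the mean of $N(n)$ is asymptotic to $(1/\log2-1)\log n$, and that the mean of $D(n)$ grows logarithmically. I know of no rigorous asymptotics for $D(n)$ or $N(n)$ under weak preference.

### 1.3 Results

Theorems 1–4 concern the model of [DM]. Throughout, $\mathcal N$ is a standard normal variable.

**Theorem 1 (quantitative dichotomy).** Let $f$ be any attachment rule.

(a) There are absolute constants $c,C>0$ such that $c(1+V_k)\le \mathbb ED_k\le C(1+V_k)$ for all $k$.

(b) Under strong preference, the limits $\xi_m=\lim_k 1/(p_k\tau_k(m))$ exist almost surely. They are independent, and for real $s$
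$$\mathbb E\,\xi_m^{\mathrm is}=\frac{\Gamma(m)}{\Gamma(m+\mathrm is)}\prod_{j\ge0}\frac{(1+1/f(j))^{\mathrm is}}{1+\mathrm is/f(j)}.$$
Almost surely they are positive, distinct and tend to zero. For every $r$, the vertex with the $r$th largest $\xi_m$ is eventually the unique vertex with the $r$th largest degree. In particular, there is a unique persistent hub.

(c) Under weak preference, almost surely $\tau_k(m)/T_k\to\infty$ for every $m$. Hence there is no persistent hub and $H_n\to\infty$ almost surely. If also $\inf f>0$, then almost surely each vertex has maximal degree only finitely often.

**Theorem 2 (limit laws).** Assume weak preference. Let $\Pi$ be the Poisson process on $[0,\infty)\times[-\infty,\infty]$ with intensity $dx\otimes\mathbb P(\mathcal N\in dy)$.

(a) As $k\to\infty$, the point process
$$\Big\{\Big(p_k\tau_k(m),\ \frac{\log m-A_k}{\sqrt{V_k}}\Big):m\ge1\Big\}$$
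converges in law to $\Pi$. Moreover, $\sup_k|\mathbb P(\Delta_n<k)-e^{-np_k}|\to0$ as $n\to\infty$.

(b) If $f\to\infty$, then as $n\to\infty$ the point process
$$\Big\{\Big(np_{Z_n(m)},\ \frac{\log m-A_{k_n}}{\sqrt{V_{k_n}}}\Big):m\le n\Big\}$$
converges in law to $\Pi$. In particular,
$$\Big(\ell_{\Delta_n}-\log n,\ \frac{\log H_n-A_{k_n}}{\sqrt{V_{k_n}}}\Big)\Rightarrow(\mathcal G,\mathcal N),$$
where $\mathcal G$ is a standard Gumbel variable independent of $\mathcal N$.

**Theorem 3 (distinct hubs).** There is a universal constant $\kappa\in(0,\infty)$ with the following property. If preference is weak and $f\to\infty$, then in probability
$$\frac{D_k}{\sum_{j<k}f(j)^{-2}}\to\kappa\qquad\text{and}\qquad\frac{D(n)}{V_{k_n}}\to\kappa .$$

The constant $\kappa$ is defined in Section 5 through the Brown–Resnick process. I do not have a closed form for it.

**Theorem 4 (lead changes).** Let $f$ be nondecreasing with $f(k)=o(\sqrt k)$, and let $\gamma=\lim f$. Put
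$$\sigma^2=\gamma\log(1+1/\gamma),\qquad \beta=\frac1{\log(1+1/\gamma)}-\gamma,$$
with $\sigma^2=1$ and $\beta=\frac12$ if $\gamma=\infty$. Then
$$\frac{N(n)-B_{k_n}}{\sqrt{k_n}}\Rightarrow\sigma\mathcal N,\qquad\text{and}\qquad \frac{N(n)}{\log n}\to\beta\ \text{ in probability}.$$
The second limit holds almost surely if $f(k)=o(\sqrt{k/\log\log k})$.

The condition $o(\sqrt k)$ is sharp. If $f(k)/\sqrt k$ has a limit in $(0,\infty)$, then $N(n)/\log n$ does not converge in probability to a positive constant.

For trees we drop the condition $f(k)\le k+1$ and use the standing assumptions of [BB]. Put $\rho(s)=\sum_{k\ge1}\prod_{j<k}f(j)/(f(j)+s)$.

> **(T)** We have $\inf f>0$, and there are $0<\lambda'<\lambda$ with $\rho(\lambda')<\infty$ and $\rho(\lambda)=1$.

This holds whenever $\inf f>0$ and $f(k)=o(k)$. Dividing $f$ by $\lambda$ does not change the tree, so we normalise $\lambda=1$.

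**Theorem 5 (trees).** Under (T) with $\lambda=1$, Theorems 1(c), 2, 3 and 4 hold for the preferential attachment tree.

The bare existence criterion in Theorem 1 is the analogue, for the model of [DM], of the tree result in [I1]. The main advances are Theorem 1(a) and Theorems 2–5. In particular, Theorems 2 and 5 replace the first-order results of [DM] and [BB] by limit laws, and they need neither regular variation nor (C2) and (C3).

**Examples.**

- For $f(k)=(k+1)^\alpha$ with $0<\alpha\le\frac12$, Theorem 2 gives $(\Delta_n-k_n)/k_n^{\alpha}\Rightarrow\mathcal G$. If $\alpha<\frac12$, then also $N(n)\sim\frac12\log n$ almost surely.
- In the critical case $\alpha=\frac12$, we have $D(n)\sim2\kappa\log\log n$ in probability, and $(\log H_n-\log\log n)/\sqrt{2\log\log n}\Rightarrow\mathcal N$.
- In the uniform attachment tree, $N(n)/\log n\to\beta=1/\log2-1$ almost surely, which is the constant predicted in [GGL]. Moreover, $(N(n)-\beta\log n)/\sqrt{\log n}\Rightarrow\mathcal N$.

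As in [DM], we index the evolution by degree rather than by time. The main tools are two exact identities (Section 2) and a martingale formula for the number of lead changes (Section 6).

## 2. Two exact identities

The sequences $(\tau_k(m))_{k\ge0}$, $m\ge1$, are independent Markov chains, and $m+k\le\tau_k(m)<\infty$ almost surely. Let
$$\mathcal H_k=\sigma(\tau_j(m):j\le k,\ m\ge1),\qquad X_k(m)=\frac1{p_k\tau_k(m)}.$$
Let $\mathcal F_n$ be the history of the network up to time $n$.

**Lemma 1.** For $\operatorname{Re}\theta\ge0$ put $h_\theta(n)=\Gamma(n)/\Gamma(n+\theta)$. For $k\le l$,
$$\mathbb E[h_\theta(\tau_l(m))\mid\mathcal H_k]=h_\theta(\tau_k(m))\prod_{j=k}^{l-1}\frac{f(j)}{f(j)+\theta}.\tag{1}$$

*Proof.* It suffices to take $l=k+1$. Condition on $\tau_k(m)=a$, and for $n\ge a$ put $s_n=\mathbb P(\tau_{k+1}(m)>n)$. Then $s_{n+1}=(1-f(k)/n)s_n$ and $h_\theta(n)=(1+\theta/n)h_\theta(n+1)$. Hence
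$$s_nh_\theta(n)-s_{n+1}h_\theta(n+1)=\frac{f(k)+\theta}{f(k)}\,\mathbb P(\tau_{k+1}(m)=n+1)\,h_\theta(n+1).$$
Sum over $n\ge a$, using that $h_\theta$ is bounded and $s_n\to0$. ∎

For bounded $\theta$, Euler's product gives
$$n^\theta h_\theta(n)=\prod_{i\ge n}(1+\theta/i)(1+1/i)^{-\theta}=1+O(|\theta|/n).\tag{2}$$

Taking $\theta=1$ in (1) shows that $(X_k(m))_k$ is a martingale, with $X_0(m)=1/m$. We also have
$$\mathbb E[X_l(m)^2\mid\mathcal H_k]\le X_k(m)^2\prod_{j=k}^{l-1}(1-u_j^2)^{-1},\tag{3}$$
$$\mathbb E[\sqrt{X_l(m)}\mid\mathcal H_k]\le\sqrt{2X_k(m)}\;e^{-(V_l-V_k)/8}.\tag{4}$$
For (3), take $\theta=2$ and use $\tau_l^{-2}\le(1+1/\tau_k)h_2(\tau_l)$. For (4), take $\theta=\frac12$. Log-convexity of $\Gamma$ gives $n^{-1/2}\le h_{1/2}(n)\le(2/n)^{1/2}$, and
$$\frac{\sqrt{f(j)(f(j)+1)}}{f(j)+1/2}=\sqrt{1-(2f(j)+1)^{-2}}\le e^{-u_j^2/8}.$$

Define a second attachment rule by $\hat f(0)=1$ and $\hat f(j+1)=1+f(j)$. Let $\hat\tau$ denote its passage times.

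**Lemma 2.** For integers $M\ge1$ and $k,n\ge0$,
$$\sum_{m\ge M}\mathbb P(\tau_k(m)\le n)=np_k\,\mathbb P(\hat\tau_{k+1}(M)\le n+1).\tag{5}$$
For real $x>0$,
$$x-2\le\sum_{m\ge1}\mathbb P(p_k\tau_k(m)\le x)\le x.\tag{6}$$

*Proof.* Both sides of (5) vanish for $n<M+k$. For $k=0$ and $n\ge M$, both equal $n-M+1$. For $k\ge1$ and $n\ge M$, the left side $a_k(n)$ satisfies
$$a_k(n+1)=\Big(1-\frac{f(k-1)}n\Big)a_k(n)+\frac{f(k-1)}n\,a_{k-1}(n).\tag{7}$$
The probability $g_k(n)$ on the right side satisfies
$$(n+1)g_k(n+1)=(n-f(k-1))g_k(n)+(1+f(k-1))g_{k-1}(n).$$
Since $(1+f(k-1))p_k=f(k-1)p_{k-1}$, the array $np_kg_k(n)$ also satisfies (7). This proves (5).

Now let $M=1$. The array $np_k$ satisfies (7), and hence so does $d_k(n)=np_k-a_k(n)\ge0$. We show that $d_k(n)\le1$ by induction on $n$. The cases $n=1$ and $k=0$ are clear. For $1\le k\le n$, (7) is a convex combination. For $k>n$, the bound $f(j)\le j+1$ gives $p_k\le1/(k+1)$, so $d_k(n+1)\le(n+1)p_k\le1$. Taking $n=\lfloor x/p_k\rfloor$ gives (6). ∎

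By (6) and independence,
$$\mathbb P(p_kT_k\le x)\le x,\qquad \mathbb P(p_kT_k>x)\le e^{2-x}.\tag{8}$$
Also, for $y>0$,
$$\sum_m\mathbb E\min\{1,y^2X_k(m)^2\}=\int_0^1\sum_m\mathbb P\big(p_k\tau_k(m)\le y/\sqrt z\big)\,dz\le2y.\tag{9}$$

**From levels to times.** The $j$th increments of $\ell,V,A,B$ are, respectively,
$$\sum_{i\ge1}\frac{u_j^i}i,\qquad u_j^2,\qquad\sum_{i\ge2}\frac{u_j^i}i,\qquad\sum_{i\ge1}\frac{u_j^i}{i(i+1)}.\tag{10}$$
The first of these dominates the other three. Put $k_n(x)=\min\{k:np_k\le x\}$ and suppose $\inf f>0$. Then $cx\le np_{k_n(x)}\le x$ for $n>x$, with $c>0$ depending only on $f$. So for fixed $x$, replacing $k_n$ by $k_n(x)$ changes each of $\ell,V,A,B$ by $O(1)$. Since $\log(p_kT_k)$ is tight by (8),
$$\lim_{x\to\infty}\liminf_{n\to\infty}\mathbb P\big(k_n(x)\le\Delta_n\le k_n(1/x)\big)=1.\tag{11}$$

## 3. Proof of Theorem 1

Fix $K\ge1$. Call $m$ a *contender* at level $l$ if $\tau_l(m)\le KT_l$. The hub $L_l$ is always a contender. Call an interval $I$ of levels *short* if $V$ varies by at most $1/9$ on $I$.

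**Lemma 3.** The following hold with constants $c,C>0$ depending only on $K$.

(i) If $I$ is short, the probability that at least $i$ vertices are contenders at some level of $I$ is at most $Ce^{-ci}$.

(ii) Let $J$ be an $\mathcal H_k$-measurable vertex and $a\ge0$. The probability that $J$ is a contender at some level $l$ with $V_l\ge V_k+a$ is at most $Ce^{-ca}$.

(iii) Let $O_k$ count the vertices that are contenders both at some level $\le k$ and at some level $\ge k$. Then $\mathbb EO_k\le C$.

*Proof.* Let $I$ be short and $k=\min I$. By (3), $\operatorname{Var}(X_l(m)\mid\mathcal H_k)\le X_k(m)^2/8$ for $l\in I$. By Kolmogorov's inequality, $\inf_{l\in I}X_l(m)\ge X_k(m)/2$ with conditional probability at least $\frac12$. Consider the events
$$\Big\{X_k(m)\ge2/x,\ \inf_{l\in I}X_l(m)\ge X_k(m)/2\Big\},\qquad m\ge1.$$
They are independent, and by (6) their probabilities sum to at least $x/4-1$. If one of them occurs, then $p_lT_l\le x$ throughout $I$. Hence
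$$\mathbb P\Big(\sup_{l\in I}p_lT_l>x\Big)\le e^{1-x/4}.\tag{12}$$

(i) Outside the event in (12), every contender satisfies $\sup_{l\in I}X_l(m)\ge1/(Kx)$. The number $Q$ of such vertices is a sum of independent indicators. Doob's inequality, (3) and (9) give $\mathbb EQ\le2\sqrt{9/8}\,Kx\le3Kx$, so $\mathbb E2^Q\le e^{3Kx}$. The probability in (i) is therefore at most $e^{1-x/4}+2^{-i}e^{3Kx}$. Take $x=i/(6K)$.

(ii) By (8), $\mathbb E\sqrt{X_k(J)}\le\mathbb E(p_kT_k)^{-1/2}\le2$. For integers $r\ge0$ let
$$I_r=\{l\ge k:r/9\le V_l-V_k<(r+1)/9\}.$$
Suppose $I_r$ is nonempty, with minimum $l_r$. The maximal inequality for nonnegative martingales and (4) give
$$\mathbb P\Big(\sup_{l\ge l_r}X_l(J)\ge y\Big)\le\mathbb E\min\{1,X_{l_r}(J)/y\}\le\mathbb E\sqrt{X_{l_r}(J)/y}\le3y^{-1/2}e^{-r/72}.$$
Take $y=1/(K(r+1))$, and take $x=r+1$ in (12). Then $J$ is a contender in $I_r$ with probability at most
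$$e^{1-(r+1)/4}+3\sqrt{K(r+1)}\,e^{-r/72}.$$
Sum over $r\ge\lfloor9a\rfloor$.

(iii) Let $I'_r=\{l\le k:r/9\le V_k-V_l<(r+1)/9\}$, and suppose it is nonempty with maximum $j$. Let $J_i$ be the $i$th oldest contender in $I'_r$, and set $J_i=1$ if there are fewer than $i$. This vertex is $\mathcal H_j$-measurable. By (i) and (ii), the probability that there are at least $i$ contenders and $J_i$ is a contender at a level $\ge k$ is at most $C\min\{e^{-ci},e^{-cr/9}\}$. Sum over $i$ and $r$. ∎

**Proof of (a).** Take $K=1$. The levels $0,\dots,k$ are covered by at most $9V_k+1$ short intervals, so Lemma 3(i) gives the upper bound.

For the lower bound, choose $a>0$ so that the bound in Lemma 3(ii) is at most $\frac12$. For integers $0\le i\le V_k/(a+1)$ let $j_i=\min\{l:V_l\ge i(a+1)\}\le k$. The increments of $V$ are less than 1, so $V_{j_{i+1}}-V_{j_i}\ge a$. Each $L_{j_i}$ therefore differs from all later $L_{j_{i'}}$ with probability at least $\frac12$. Hence $\mathbb ED_k\ge\frac12(\lfloor V_k/(a+1)\rfloor+1)$.

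**Proof of (b).** Here $f\to\infty$ and $\prod_j(1-u_j^2)>0$. By (3) and Doob's inequality, $\mathbb E\sup_kX_k(m)^2=O(m^{-2})$. So almost surely each $X_k(m)$ converges, and $\sup_kX_k(m)\to0$ as $m\to\infty$. In particular, the convergence is uniform in $m$.

By (1) and (2), $\mathbb EX_k(m)^{\mathrm is}$ converges to the stated expression $\phi_m(s)$. The product converges locally uniformly, so $\phi_m$ is continuous. By Lévy's continuity theorem, $\log X_k(m)$ is tight. Hence $\xi_m>0$ almost surely, and $\phi_m$ is the characteristic function of $\log\xi_m$.

Using the product in (2) and $f(j)\le j+1$, we get
$$|\phi_m(s)|^2=\prod_{j\ge0}\frac{1+s^2/(m+j)^2}{1+s^2/f(j)^2}\le\prod_{i=1}^{m-1}\frac1{1+s^2/i^2}.$$
For $m\ge2$ this is integrable, so $\log\xi_m$ has a density. By independence, the $\xi_m$ are almost surely distinct.

Order them as $\xi_{m_1}>\xi_{m_2}>\cdots$ and fix $r$. By uniform convergence and $p_{k+1}/p_k\to1$, for all large $k$ we have
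$$\tau_{k+1}(m_r)<\tau_k(m)\qquad\text{for every }m\notin\{m_1,\dots,m_r\}.$$
Taking $k=Z_n(m_r)$ shows that, for large $n$, all these vertices have smaller degree than $m_r$.

**Proof of (c).** Apply Lemma 3(ii) with $k=0$ and $J=m$, and let $a\to\infty$. Since $V_l\to\infty$, almost surely $m$ is a contender at only finitely many levels. As $K$ is arbitrary, $\tau_k(m)/T_k\to\infty$. So for large $k$, the vertex $m$ does not have maximal degree at time $T_k$. Thus $m$ is not a persistent hub, and $L_k\to\infty$.

Now suppose $\inf f>0$. If $m$ has maximal degree infinitely often, then $\tau_k(m)<T_{k+1}$ for infinitely many $k$. Each such event belongs to $\mathcal F_{\tau_k(m)}$. Given this σ-field, $\tau_{k+1}(m)\le2\tau_k(m)$ with probability at least $1-e^{-(\inf f)/2}$. By the conditional Borel–Cantelli lemma, we would then have $\tau_{k+1}(m)<2T_{k+1}$ infinitely often. This has probability zero. ∎

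## 4. Proof of Theorem 2

**Lemma 4.** Assume weak preference. Let $k\to\infty$, and let real $t$ and integer $M\ge1$ vary so that
$$tp_k\to x\in(0,\infty),\qquad(\log M-A_k)/\sqrt{V_k}\to y\in[-\infty,\infty).$$
Then
$$\sup_m\mathbb P(\tau_k(m)\le t)\to0,\qquad\sum_{m\ge M}\mathbb P(\tau_k(m)\le t)\to x\,\mathbb P(\mathcal N>y).$$

*Proof.* By (4) and Markov's inequality, $\mathbb P(\tau_k(m)\le t)\le\sqrt{2tp_k}\,e^{-V_k/8}$. This gives the first claim.

Apply (1) and (2) to the rule $\hat f$, with $\theta=\mathrm is/\sqrt{V_k}\to0$. Uniformly in $M$,
$$\mathbb E\big(\hat\tau_{k+1}(M)/M\big)^{-\theta}=\prod_{j<k}(1+\theta u_j)^{-1}+o(1)=e^{-\theta(\ell_k-A_k)-s^2/2}+o(1),$$
where we used $\sum_{j<k}u_j^3\le V_k$. Hence
$$\frac{\log\hat\tau_{k+1}(M)-\log M-\ell_k+A_k}{\sqrt{V_k}}\Rightarrow\mathcal N.$$
For $n=\lfloor t\rfloor$ we have $np_k\to x$ and $\log(n+1)=\ell_k+O(1)$. So the probability on the right of (5) tends to $\mathbb P(\mathcal N\le-y)$. ∎

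We use the Poisson limit theorem for null arrays [Ka, Theorem 16.18]. It applies to independent random points whose probabilities of lying in any given compact set tend to zero uniformly. If the sum of their laws converges vaguely, then the points converge in law to the Poisson process with the limiting intensity.

(a) Apply Lemma 4 with $t=x/p_k$. By (10), $A_k\ge V_k/2$. So $M=\lceil\exp(A_k+y\sqrt{V_k})\rceil$ realises any finite $y$, and $M=1$ realises $y=-\infty$. The mean measures of all rectangles $[0,x]\times[y,\infty]$ thus have the required limits, which proves convergence to $\Pi$.

It follows that $\sup_x|\mathbb P(p_kT_k>x)-e^{-x}|\to0$. Now $\mathbb P(\Delta_n<k)=\mathbb P(p_kT_k>np_k)$. For each fixed $k$, both this probability and $e^{-np_k}$ tend to zero as $n\to\infty$. This gives the uniform statement.

(b) We have $np_{Z_n(m)}\le x$ if and only if $\tau_{k_n(x)}(m)\le n$. Since $f\to\infty$, we have $np_{k_n(x)}\to x$. Replacing $k_n$ by $k_n(x)$ changes $A$ and $V$ by $O(1)$. So Lemma 4, with $t=n$ and $k=k_n(x)$, gives convergence to $\Pi$.

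The hub corresponds to a point with smallest first coordinate. In $\Pi$ this point is unique, and its coordinates are an independent standard exponential and standard normal pair. Finally, $\ell_{\Delta_n}-\log n=-\log(np_{\Delta_n})$. ∎

## 5. Proof of Theorem 3

Let $U_1>U_2>\cdots$ be the points of a Poisson process of intensity $u^{-2}du$ on $(0,\infty)$. Let $W_i$ be independent standard Brownian motions, independent of these points. The paths
$$\zeta_i(t)=U_ie^{W_i(t)-t/2},\qquad t\ge0,$$
form the particle system of Brown and Resnick [BR]. Let $\mathcal D[s,t]$ count the paths that are maximal at some time in $[s,t]$.

In the network, put $D[k,l]=\#\{L_k,\dots,L_l\}$ and $l_k(t)=\max\{l:V_l\le V_k+t\}$. Since $u_j\to0$, we have $V_{l_k(t)}-V_k\to t$ uniformly in $t$ as $k\to\infty$.

**Step 1: for fixed $a>0$, $D[k,l_k(a)]\Rightarrow\mathcal D[0,a]$.**

List the vertices as $m_1,m_2,\dots$ in decreasing order of $X_k(m)$, breaking ties by age. By Theorem 2(a), $(X_k(m_i))_{i\le r}\Rightarrow(U_i)_{i\le r}$ for every $r$. Given $\mathcal H_k$, the processes
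$$Y_i(t)=X_{l_k(t)}(m_i)/X_k(m_i)$$
are independent martingales.

Let $j=l_k(t)$ and $l=l_k(t')$ with $t<t'$. By (1), (2) and $\tau_j(m)>k$,
$$\mathbb E\big[(X_l(m)/X_j(m))^{\mathrm is}\mid\mathcal H_j\big]=\prod_{q=j}^{l-1}\frac{(1+1/f(q))^{\mathrm is}}{1+\mathrm is/f(q)}+o(1)\to e^{-(\mathrm is+s^2)(t'-t)/2},$$
uniformly in $m$ and in the past. So the finite-dimensional laws of $Y_i$ converge to those of $e^{W_i(t)-t/2}$.

For large $k$, (3) gives $\mathbb E[Y_i(a)^2\mid\mathcal H_k]\le e^{2a}$. It also bounds the predictable quadratic variation: for $t<t'\le a$,
$$\langle Y_i\rangle_{t'}-\langle Y_i\rangle_t\le2(t'-t+o(1))\sup_{[0,a]}Y_i^2.$$
These variations are therefore tight with continuous limit points. This implies tightness of the martingales [JS, Theorem VI.4.13]. All estimates are uniform in the starting state. Hence the first $r$ paths $t\mapsto X_{l_k(t)}(m_i)$ converge jointly in law to $\zeta_1,\dots,\zeta_r$, uniformly on $[0,a]$.

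For the remaining paths, (6), (9) and Doob's inequality give, for all $\varepsilon,\delta>0$,
$$\begin{aligned}\mathbb P\Big(\sup_{i>r}\sup_{t\le a}X_{l_k(t)}(m_i)>\varepsilon\Big)&\le\mathbb P(X_k(m_r)>\delta)+\frac{e^{2a}}{\varepsilon^2}\sum_m\mathbb E[X_k(m)^2;X_k(m)\le\delta]\\&\le\frac1{r\delta}+\frac{2\delta e^{2a}}{\varepsilon^2}.\end{aligned}$$
The same bound holds for the $\zeta_i$, and $\min_{[0,a]}\zeta_1>0$. So for large $r$, with probability close to one, only the first $r$ paths are ever maximal. This holds both in the limit and for all large $k$.

Finally, for $r\ge2$ and $i\le r$ put
$$Q_i=\max_{t\le a}\frac{\zeta_i(t)}{\max_{j\le r,\,j\ne i}\zeta_j(t)}.$$
With all other variables fixed, $Q_i$ is proportional to $U_i$. Since $(U_1,\dots,U_r)$ has a density, $Q_i\ne1$ almost surely. Thus each of the $r$ paths is either strictly maximal among them at some time, or never maximal. Both properties survive small uniform perturbations. This proves Step 1.

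The interval $[k,l_k(a)]$ is covered by at most $9a+1$ short intervals. By Lemma 3(i), the variables $D[k,l_k(a)]$ are bounded in $L^2$. In particular, $\mathbb E\mathcal D[0,a]<\infty$.

**Step 2: $\mathcal D[0,a]/a$ converges in $L^1$ to a constant $\kappa$ as $a\to\infty$ through the integers.**

The paths $\zeta_i$ form a Poisson process on path space, with intensity $\nu$, say. The measure $u^{-2}du$ is preserved under multiplication by an independent positive variable of mean one. So $\nu$ is invariant under time shifts.

For $\varepsilon>0$, dominated convergence gives $\nu(\zeta(0)>\varepsilon,\ \zeta(t)>\varepsilon)\to0$ as $t\to\infty$. The restrictions of the Poisson process to $\{\zeta(0)>\varepsilon\}$ and to $\{\zeta(t)>\varepsilon\}$ are therefore asymptotically independent. As $\varepsilon\downarrow0$, the former restrictions generate the whole σ-field. So the time shift is mixing.

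Since $\mathcal D$ is nonnegative, subadditive and integrable, Kingman's subadditive ergodic theorem proves Step 2.

**Step 3: conclusion.**

Fix an integer $a\ge1$, and put $j_0=0$ and $j_{i+1}=l_{j_i}(a)$. Define $q=q(k)$ by $j_q\le k<j_{q+1}$. Then $qa/V_k\to1$. A vertex counted in the block $[j_i,j_{i+1}]$ and also in an earlier block is counted by $O_{j_i}$. Hence
$$\Big|D_k-\sum_{i<q}D[j_i,j_{i+1}]\Big|\le\sum_{i<q}O_{j_i}+D[j_q,j_{q+1}].$$
Step 1, the $L^2$ bound and Lemma 3(iii) now give
$$\limsup_{k\to\infty}\mathbb E\Big|\frac{D_k}{V_k}-\kappa\Big|\le\mathbb E\Big|\frac{\mathcal D[0,a]}a-\kappa\Big|+\frac Ca.\tag{13}$$
Letting $a\to\infty$ shows that $D_k/V_k\to\kappa$ in $L^1$. Theorem 1(a) gives $\kappa>0$. Since $f\to\infty$, we have $V_k\sim\sum_{j<k}f(j)^{-2}$. The statement for $D(n)=D_{\Delta_n}$ follows from (11) and monotonicity. ∎

## 6. Proof of Theorem 4

The idea is to follow the title of hub rather than an individual vertex. The maximal degree increases either because the hub receives an edge or through a lead change. Events of the first kind have an explicit compensator.

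**A martingale formula.** Let $\chi_j=\mathbf 1\{L_{j+1}=L_j\}$. This is the number of edges received by the hub in the steps $n\to n+1$ with $T_j\le n<T_{j+1}$. In each such step, the hub receives an edge with conditional probability $q_n=f(j)/n$. Put
$$Y_j=\sum_{n=T_j}^{T_{j+1}-1}q_n,\qquad\eta_j=Y_j-\chi_j,\qquad\pi_j=\mathbb E[\chi_j\mid\mathcal F_{T_j}].$$
The sum stops at the latest when the hub receives an edge, and $q_n\le1$. Hence $\mathbb P(Y_j>y\mid\mathcal F_{T_j})\le e^{1-y}$.

Optional stopping gives $\mathbb E[\eta_j\mid\mathcal F_{T_j}]=0$ and $\mathbb E[\eta_j^2\mid\mathcal F_{T_j}]=\mathbb E[\sum_n q_n(1-q_n)\mid\mathcal F_{T_j}]$, with the same range of $n$. As $T_j\ge j+1$,
$$\Big(1-\frac{f(j)}{j+1}\Big)\pi_j\le\mathbb E[\eta_j^2\mid\mathcal F_{T_j}]\le\pi_j.\tag{14}$$

Let $G_j=\sum_{n<T_j}1/n-\ell_j$, so that $G_0=0$. Then
$$Y_j=f(j)\log(1+1/f(j))+f(j)(G_{j+1}-G_j).$$
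Since $N_k=k-\sum_{j<k}\chi_j$, summation by parts gives
$$N_k=B_k+\sum_{j<k}\eta_j-R_k,\qquad R_k=f(k-1)G_k-\sum_{j=1}^{k-1}(f(j)-f(j-1))G_j.\tag{15}$$

We have $|G_j-\log(p_jT_j)|\le1$, so (8) gives $\sup_j\mathbb Ee^{|G_j|/2}<\infty$. As $f$ is nondecreasing, the absolute values of the coefficients in $R_k$ sum to at most $2f(k)$. By Jensen's inequality,
$$\sup_k\mathbb E\exp\big(|R_k|/(4f(k))\big)<\infty.\tag{16}$$

**Convergence in law and in probability.** By (16), $R_k/\sqrt k\to0$ in probability. Also $B_k/k\to1-\sigma^2$, and the $\eta_j$ have variance at most one. So (15) gives $k^{-1}\sum_{j<k}\chi_j\to\sigma^2$ in probability.

The $\chi_j-\pi_j$ are bounded martingale differences, so the averages of the $\pi_j$ have the same limit. By (14), so do the averages of the conditional variances of the $\eta_j$. The exponential tail bound gives Lindeberg's condition. The martingale central limit theorem and (15) yield
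$$(N_k-B_k)/\sqrt k\Rightarrow\sigma\mathcal N.$$

For fixed $x$ we have $B_{k_n(x)}=B_{k_n}+O(1)$. We also have $k_n(x)\sim k_n$, because $\ell_{k_n(x)}-\ell_{k_n}=O(1)$, the $j$th increment of $\ell$ is at least $u_j$, and $ju_j\to\infty$. So (11) and monotonicity give the central limit theorem for $N(n)=N_{\Delta_n}$.

By (10), $B_k\ge ku_k/2$, which is of larger order than $\sqrt k$. Comparing increments gives $B_k/\ell_k\to\beta$. Since $\ell_{k_n}\sim\log n$, it follows that $N(n)/\log n\to\beta$ in probability.

**Almost sure convergence.** The tail bound gives $\mathbb E[e^{s\eta_j}\mid\mathcal F_{T_j}]\le e^{Cs^2}$ for $|s|\le\frac12$. Chernoff's bound, (15), (16) and $B_k\ge ku_k/2$ then give, for $0<\varepsilon<1$,
$$\mathbb P(|N_k-B_k|>\varepsilon B_k)\le C\exp(-c\varepsilon^2ku_k^2).$$
If $f(k)=o(\sqrt{k/\log\log k})$, this is summable along $k=\lceil(1+\delta)^r\rceil$ for every $\delta>0$. Both $N_k$ and $B_k$ are nondecreasing, and $B_k/k$ is nonincreasing. Hence $N_k/B_k\to1$ almost surely.

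By (8) and the Borel–Cantelli lemma, almost surely $\log T_k=\ell_k+O(\log k)\sim\ell_k$. So $\ell_{\Delta_n}\sim\log n$, and $N(n)/\log n\to\beta$ almost surely.

**Sharpness.** Let $f(k)\sim b\sqrt k$ with $b>0$. Then $\log T_k\sim\ell_k\sim2\sqrt k/b$ almost surely. Suppose that $N(n)/\log n$ converged in probability to a positive constant. Then for every $\delta>0$, with probability tending to one, the hub would change between levels $k$ and $(1+\delta)k$.

For every $a>0$ we have $l_k(a)/k\to e^{ab^2}>1$. So Step 1 of Section 5 would give $\mathbb P(\mathcal D[0,a]=1)=0$. But $U_1>U_2$, the paths are continuous, and only finitely many are ever maximal in $[0,1]$. Hence this probability tends to one as $a\downarrow0$, a contradiction. ∎

## 7. Proof of Theorem 5

**Embedding.** We use the standard continuous-time embedding, as in [RTV, BB]. Let
$$S_k(m)=\sum_{j<k}E_j(m)/f(j),$$
where the $E_j(m)$ are independent standard exponentials. Vertex 1 is born at time $b_1=0$. The $m$th vertex, born at time $b_m$, has children at the times $b_m+S_k(m)$, $k\ge1$. Observed at its birth times, this genealogy is the preferential attachment tree.

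We need the following result [Ne, Theorem 5.4 and Proposition 1.1]. Suppose $\rho(1)=1$ and $\rho(\lambda')<\infty$ for some $\lambda'<1$. Then $e^{-t}\#\{m:b_m\le t\}$ has an almost sure finite limit. The limit is positive on survival, which is certain here, provided that $\Xi=\sum_{k\ge1}e^{-S_k(1)}$ satisfies $\mathbb E\,\Xi\log^+\Xi<\infty$.

To check this proviso, choose $q>1$ so close to 1 that $(1+qx)^{1/q}\ge1+\lambda'x$ at $x=1/\inf f$. By concavity, the inequality then holds on $[0,1/\inf f]$. Minkowski's inequality gives
$$\|\Xi\|_q\le\sum_{k\ge1}\prod_{j<k}(1+q/f(j))^{-1/q}\le\rho(\lambda')<\infty.$$
Thus $w_m=me^{-b_m}$ converges almost surely to a limit in $(0,\infty)$. In particular, $\Lambda=\sup_m w_m/\inf_m w_m$ is finite.

Put $\tilde\tau_k(m)=me^{S_k(m)}$ and $\tilde T_k=\min_m\tilde\tau_k(m)$. The chains $(\tilde\tau_k(m))_k$ are independent. Since $b_{\tau_k(m)}=b_m+S_k(m)$,
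$$\frac{\tau_k(m)}{\tilde\tau_k(m)}=\frac{w_{\tau_k(m)}}{w_m}.\tag{17}$$
This ratio lies in $[1/\Lambda,\Lambda]$. It tends to 1 as $m\to\infty$, uniformly in $k$.

**The independent array.** For $\tilde\tau$, identity (1) holds with $h_\theta(t)=t^{-\theta}$. This gives the martingale property, (3) and (4). The sum in (6) equals $\mathbb E\lfloor xe^{-S_k(1)}/p_k\rfloor\in[x-1,x]$. Hence (8), (9) and Lemma 3 hold for $\tilde\tau$, since their proofs use nothing else. Also $p_k\to0$, because $\sum_{k\ge1}p_k=\rho(1)=1$.

Lemma 4 holds for $\tilde\tau$ as well. Its first claim follows from (4). For the second, put $Y=te^{-S_k(1)}$ and $d\hat{\mathbb P}=p_k^{-1}e^{-S_k(1)}d\mathbb P$. Then
$$\sum_{m\ge M}\mathbb P(\tilde\tau_k(m)\le t)=tp_k\,\hat{\mathbb E}\,\frac{(\lfloor Y\rfloor-M+1)_+}{Y}.$$
The fraction is zero if $Y<M$, and lies in $[1-M/Y,1]$ otherwise. Under $\hat{\mathbb P}$, $S_k(1)$ is a sum of independent exponentials with means $u_j\le1$. Lyapunov's theorem gives $\log(Y/M)/\sqrt{V_k}\Rightarrow\mathcal N-y$. So the expectation tends to $\mathbb P(\mathcal N>y)$.

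The arguments of Section 4 and of Step 1 in Section 5 therefore apply to $\tilde\tau$. It remains to transfer the conclusions to the tree. By (17), $\log(p_kT_k)$ is tight and is almost surely $O(\log k)$. In particular, (11) holds for the tree.

**Theorem 1(c).** We have $\tau_k(m)/T_k\ge\Lambda^{-2}\tilde\tau_k(m)/\tilde T_k\to\infty$. For the last assertion, condition on the history at time $b_m+S_k(m)$. With probability at least $1-e^{-\inf f}$ we have $S_{k+1}(m)-S_k(m)\le1$, which implies $\tau_{k+1}(m)\le e\Lambda\tau_k(m)$. The conditional Borel–Cantelli argument of Section 3 now applies.

**Theorem 2.** It suffices to show that, when $tp_k\to x$, the sets $\{m:\tau_k(m)\le t\}$ and $\{m:\tilde\tau_k(m)\le t\}$ coincide with probability tending to one. The counts in all rectangles then have the same joint limits.

Fix a small $\varepsilon>0$. Outside an almost surely finite set of vertices, the ratio (17) is within $\varepsilon$ of 1 for all $k$. By Lemma 4 and $\Lambda<\infty$, with probability tending to one the exceptional vertices belong to neither set. Any other vertex in the symmetric difference has $\tilde\tau_k(m)/t\in[1/(1+\varepsilon),1/(1-\varepsilon)]$. By Lemma 4, the expected number of such vertices is $O(\varepsilon)+o(1)$. Let $\varepsilon\to0$.

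**Theorem 3.** In Step 1 for $\tilde\tau$, the labels $m_1,\dots,m_r$ tend to infinity in probability. By (17), their paths in the tree have the same limit. All other paths change by a factor of at most $\Lambda$. So Step 1 holds for the tree.

On the event $\{\Lambda^2\le K\}$, each hub $L_k$ of the tree is a contender at level $k$ for $\tilde\tau$. The $L^2$ bound and the bound on $O_k$ therefore apply on this event. So (13) holds with its left side restricted to the event, and with $C$ depending on $K$. Let $a\to\infty$ and then $K\to\infty$.

**Theorem 4.** Put $Y_j=f(j)(b_{T_{j+1}}-b_{T_j})$ and $G_j=b_{T_j}-\ell_j$. Between the times $b_{T_j}$ and $b_{T_{j+1}}$, the hub gives birth at rate $f(j)$. So $\eta_j=Y_j-\chi_j$ is again a martingale difference. It has conditional variance $\pi_j$ and satisfies the same tail bound. Formula (15) is unchanged.

Since $w_1=1$ and $b_{T_j}=\min_m(\log\tilde\tau_j(m)-\log w_m)$, we have $|G_j-\log(p_j\tilde T_j)|\le\log\Lambda$. Thus $R_k$ differs by at most $2f(k)\log\Lambda$ from a variable satisfying (16). This difference is almost surely $o(\sqrt k)$, and hence $o(B_k)$. After discarding it, the rest of Section 6 applies unchanged. ∎

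## References

[AE] L. Addario-Berry and L. Eslava, High degrees in random recursive trees, *Random Structures Algorithms* 52 (2018); arXiv:1507.05981.

[BB] S. Banerjee and S. Bhamidi, Persistence of hubs in growing random networks, *Probab. Theory Related Fields* 180 (2021); arXiv:2004.13785.

[BR] B. M. Brown and S. I. Resnick, Extreme values of independent stochastic processes, *J. Appl. Probab.* 14 (1977).

[DM] S. Dereich and P. Mörters, Random networks with sublinear preferential attachment: degree evolutions, *Electron. J. Probab.* 14 (2009), 1222–1267.

[Ga] P. Galashin, Existence of a persistent hub in the convex preferential attachment model, arXiv:1310.7513.

[GGL] C. Godrèche, H. Grandclaude and J. M. Luck, Statistics of leaders and lead changes in growing networks, *J. Stat. Mech.* (2010); arXiv:0911.3057.

[GS] W. Goh and E. Schmutz, Limit distribution for the maximum degree of a random recursive tree, *J. Comput. Appl. Math.* 142 (2002).

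[I1] T. Iyer, Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees, arXiv:2410.24170.

[I2] T. Iyer, A counter-example to persistence in generalised preferential attachment trees, arXiv:2604.15007.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[KR] P. L. Krapivsky and S. Redner, Statistics of changes in lead node in connectivity-driven networks, *Phys. Rev. Lett.* 89 (2002).

[Lo] B. Lodewijks, On joint properties of vertices with a given degree or label in the random recursive tree, arXiv:2204.09032.

[Ne] O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[RTV] A. Rudas, B. Tóth and B. Valkó, Random trees and general branching processes, *Random Structures Algorithms* 31 (2007), 186–202.
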